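\documentclass[10pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Equivalence between\\ Vector Balancing and Subgaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dadush, Garg, Lovett and Nikolov proved that a finite set meets an $O(1)$ dilate
of every symmetric convex body of Gaussian measure at least $1/2$ if and only if
it supports an $O(1)$-subgaussian distribution. Their proof rests on Talagrand's
majorizing measure theorem.

We give a self-contained proof with explicit constants. In place of Talagrand's
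theorem, we show that a certain finite supremum $A$ of exponential moments
satisfies $A\le 2\sqrt{3A}$. This takes one page, and uses a nearest point map, a
translation of the Gaussian measure, and the inequalities of Jensen and
Cauchy--Schwarz. The argument also covers asymmetric bodies with barycenter at
the origin.
\end{abstract}

\section{Introduction}

In a vector balancing problem we are given vectors $v_1,\dots,v_m$ and a convex
body $K$, and we look for signs that put $\sum_i\pm v_i$ inside $K$. Coloring a
set system with low discrepancy is the case where $K$ is a cube. The following
theorem gives a condition for success that depends on $K$ only through its
Gaussian measure.

\begin{theorem}[Banaszczyk~\cite{Bana98}]
If a convex body $K\subseteq\R^n$ has Gaussian measure at least $1/2$, and
$v_1,\dots,v_m$ have Euclidean length at most $1/5$, then $K$ contains one of
the sums $\sum_i\pm v_i$.
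\end{theorem}

Dadush, Garg, Lovett and Nikolov~\cite{DGLN} showed that, for symmetric bodies
and up to constants, this conclusion holds exactly when the signs can be drawn
at random so as to make the sum subgaussian. Their equivalence is valid for any
finite set in place of the set of signed sums. It is the route by which the
Gram--Schmidt walk~\cite{BDGL} makes Banaszczyk's theorem algorithmic.

One direction of the equivalence is a short duality argument. The other asserts
that a subgaussian vector is likely to fall in a fixed dilate of $K$.
In~\cite{DGLN} this is deduced from Talagrand's subgaussian comparison theorem,
a consequence of the majorizing measure theorem~\cite{Tal87}, together with an
inequality of Lata{\l}a and Oleszkiewicz~\cite{LO99}. The recent account of
Bansal and Nikolov~\cite{BN26} also quotes Talagrand's theorem without proof.

Several shorter routes to the comparison theorem are now known. Liu~\cite{Liu25}
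reduces it by tensorization to the theorem of Dudley and Fernique on stationary
processes; see van Handel's exposition~\cite{vH25}. Zadik~\cite{Zad26} proves
the lower bound in the majorizing measure theorem from an identity for the error
of the maximum likelihood estimator, the I-MMSE formula, and Liu's minimax
argument for a rate-distortion integral. Pathak and Zhivotovskiy~\cite{PZ26b}
extend this beyond Gaussian noise. To reach the comparison theorem one then adds
the chaining upper bound. Finally, Song and Talagrand~\cite{ST26} give a very
short proof of a stronger comparison, in the convex order. They take the
comparison theorem of~\cite{Tal87} as an input, so their proof begins where the
difficulty addressed here ends.

\subsection{Our Results}

We prove the equivalence of~\cite{DGLN} directly, using none of the results
above. For a nonempty finite set $T\subseteq\R^n$, define two parameters:
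\begin{itemize}
\item $s_b(T)$ is the infimum of all $s>0$ such that $T$ meets $sK$ for every
symmetric convex body $K$ of Gaussian measure at least $1/2$;
\item $s_g(T)$ is the infimum of all $s>0$ such that some $s$-subgaussian random
vector takes its values in $T$.
\end{itemize}
As in~\cite{DGLN}, $Y$ is \emph{$s$-subgaussian} if
$\Pr[|\pr{\theta}{Y}|\ge t]\le 2e^{-t^2/(2s^2)}$ for all unit vectors $\theta$
and all $t\ge0$. It need not have mean zero.

\begin{theorem}[Main Equivalence]\label{thm:equiv}
Every nonempty finite set $T\subseteq\R^n$ satisfies
\begin{enumerate}
\item $s_b(T)\le 48\, s_g(T)$,
\item $s_g(T)\le \sqrt2\, s_b(T)$.
\end{enumerate}
\end{theorem}

In~\cite{DGLN}, the constant in part 1 is a multiple of the unspecified constant
in Talagrand's theorem. Part 2 has the same constant as there, and we keep its
proof, with the minimax theorem replaced by a separating hyperplane. What is new
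is the proof of part 1.

\subsubsection{Subgaussian Vectors in Convex Bodies}

Part 1 follows from the estimate below. Its last assertion contains both lemmas
from the introduction of~\cite{DGLN} on subgaussian vectors in convex bodies,
the symmetric one and the asymmetric one.

\begin{theorem}\label{thm:norm}
Let $K\subseteq\R^n$ be a convex body of Gaussian measure at least $1/2$ whose
Gaussian barycenter is the origin, for instance a symmetric one. If $Y$ is
$s$-subgaussian, then
\[
\E\exp\Big(\frac{\|Y\|_K}{3s}\Big)\le e^{16}.
\]
Consequently $\E\|Y\|_K\le 48s$ and $\Pr[Y\in 54s\,(K\cap-K)]\ge 1/2$.
\end{theorem}

\subsubsection{The Self-Bounding Argument}

The task is to bound an exponential moment of $\max_{x\in P}\pr{x}{Y}$, where
$P$ is a finite subset of the polar of $K$. Subgaussianity controls $\pr{u}{Y}$
when $u$ is independent of $Y$, so we round a fresh Gaussian vector to the
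nearest point $u\in P$ and write $x=u+(x-u)$. Cauchy--Schwarz separates the two
terms and doubles both. The second term then poses the original problem for the
set $2(P-u)$. Of course $u$ knows nothing about $x$. However, we can move the
center of the Gaussian to $x$ at a cost of $|x|^2/2$ in the exponent, and then
$u$ is an estimate of $x$. Its squared error is paid for by the drop in a
penalized width of $P$ around $x$. Taking the supremum over all finite sets $P$
gives an inequality with the same quantity on both sides.

Iterating this step would produce a chaining argument. The supremum makes the
iteration unnecessary, so we construct no nets, partitions or majorizing
measures. We also condition the Gaussian noise on lying in $K$, which removes
the need for any Gaussian concentration or dilation inequality.

The closest earlier work is that of Zadik~\cite{Zad26} and of Pathak and
Zhivotovskiy~\cite{PZ26a,PZ26b}. The penalized width is theirs, and our
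inequality~\eqref{eq:drop} is a one-step form of their identity expressing the
Gaussian width as an integrated estimation error. Differences of penalized
functionals also drive van Handel's interpolation method~\cite{vH18}.
Lemma~\ref{lem:shift} is the classical translation argument from the proof of
the dual Sudakov inequality~\cite[Section 3.3]{LT91}, and a relative entropy
bound for translates plays the same role in~\cite{PZ26b}. Exponential moments of
quadratically penalized maxima appear in Vitale's work on the Wills
functional~\cite{Vit96}. We have not seen elsewhere the self-bounding inequality
of Lemma~\ref{lem:self}, which combines these ingredients.

\paragraph*{Conclusion and Open Problems}
The equivalence, and Talagrand's comparison theorem with it
(Corollary~\ref{cor:tal}), can be proved by elementary inequalities alone. We
have chosen the constants for ease of checking and do not know the best ones.
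The sampling and recentering algorithms of~\cite{DGLN} are separate results,
which we do not revisit.

\paragraph*{Organization}
Section~\ref{sec:prelims} fixes notation and proves three routine lemmas.
Section~\ref{sec:equiv} derives Theorem~\ref{thm:equiv} from
Theorem~\ref{thm:norm}. Section~\ref{sec:self} proves the self-bounding
inequality and Theorem~\ref{thm:norm}.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Basic Concepts}
We write $|x|$ for the Euclidean norm. A \emph{convex body} is a closed convex
set with nonempty interior, and may be unbounded. Its \emph{polar} is
$K^\circ=\{x:\pr{x}{z}\le1\text{ for all }z\in K\}$. When $0\in K$, hyperplane
separation shows that the \emph{gauge} of $K$ satisfies
\begin{equation}\label{eq:gauge}
\|y\|_K:=\inf\{t>0:y\in tK\}=\sup_{x\in K^\circ}\pr{x}{y},
\end{equation}
and for $t>0$ we have $y\in tK$ if and only if $\|y\|_K\le t$.

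\paragraph*{Subgaussian random variables}
We use the usual passage from tails to Laplace transforms.

\begin{lemma}\label{lem:laplace}
If $Y$ is $s$-subgaussian, then $\E e^{\pr{\theta}{Y}}\le 3e^{s^2|\theta|^2}$
for all $\theta\in\R^n$.
\end{lemma}
\begin{proof}
For $\theta\neq0$ put $\zeta=\pr{\theta}{Y}/(s|\theta|)$. Then
$\pr{\theta}{Y}\le s^2|\theta|^2+\zeta^2/4$, and
\[
\E e^{\zeta^2/4}=1+\int_0^\infty \tfrac t2\,e^{t^2/4}\Pr[|\zeta|\ge t]\,dt
\le 1+\int_0^\infty te^{-t^2/4}\,dt=3. \qedhere
\]
\end{proof}

\paragraph*{Gaussian measure}
Throughout, $X$ is a standard Gaussian vector in $\R^n$, independent of $Y$, and
$\gamma_n$ is its law. Given a convex body $K$, we let $Z$ have the law of $X$
conditioned on $X\in K$. The \emph{Gaussian barycenter} of $K$ is $\E Z$. It lies
in $K$, and it is the origin when $K$ is symmetric.

\begin{lemma}\label{lem:shift}
Suppose that $\gamma_n(K)\ge p>0$ and $\E Z=0$. For every bounded measurable
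$f:\R^n\to\R$ and every $x\in\R^n$,
\[
\E e^{f(X)}\ \ge\ p\,\exp\big(\E f(x+Z)-\tfrac12|x|^2\big).
\]
\end{lemma}
\begin{proof}
Translating the variable of integration by $x$, and then restricting to the
event $X\in K$, gives
\[
\E e^{f(X)}=\E e^{f(x+X)-\pr{x}{X}-|x|^2/2}
\ge p\,\E e^{f(x+Z)-\pr{x}{Z}-|x|^2/2}.
\]
Now apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:polar}
If $\gamma_n(K)\ge1/2$ and $\E Z=0$, then $|x|^2<3$ for every $x\in K^\circ$.
\end{lemma}
\begin{proof}
Let $0\ne x\in K^\circ$. The variable $1-\pr{x}{Z}$ is nonnegative and has mean
$1$. Its density is at most twice that of $1-\pr{x}{X}$, hence at most
$M=2/(\sqrt{2\pi}\,|x|)$. Integrating its tail gives
$1\ge\int_0^{1/M}(1-Mt)\,dt=1/(2M)$, that is, $|x|^2\le8/\pi$.
\end{proof}

\section{Vector Balancing and Subgaussian Distributions}\label{sec:equiv}

We first prove the equivalence, assuming Theorem~\ref{thm:norm}.

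\begin{proof}[Proof of Theorem~\ref{thm:equiv}]~

\paragraph*{Proof of 1:}
Let $Y$ be $s$-subgaussian with values in $T$, and let $K$ be a symmetric convex
body with $\gamma_n(K)\ge1/2$. By Theorem~\ref{thm:norm}, $\E\|Y\|_K\le48s$. So
some $y\in T$ has $\|y\|_K\le48s$, and $T$ meets $48sK$.

\paragraph*{Proof of 2:}
We follow~\cite{DGLN}. By scaling, it is enough to assume that $T$ meets every
symmetric convex body of measure at least $1/2$, and to find a
$\sqrt2$-subgaussian vector with values in $T$. Let $\mathcal C$ consist of the
finite convex combinations of the functions
\[
g_w(y)=e^{-|w|^2/2}\cosh\pr{w}{y},\qquad w\in\R^n.
\]
Each $f\in\mathcal C$ is positive, even, continuous and convex, with $f(0)\le1$
and $\E f(X)=1$. Thus $\{f\le2\}$ is a symmetric convex body. By Markov's
inequality it has measure at least $1/2$, so it meets $T$.

It follows that the convex set $\{f|_T:f\in\mathcal C\}\subseteq\R^T$ is disjoint
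from the orthant $(2,\infty)^T$. Hence there is a nonzero $\mu\in\R^T$ with
$\pr{\mu}{f|_T}\le\pr{\mu}{a}$ for all $f\in\mathcal C$ and $a\in(2,\infty)^T$.
Sending single coordinates of $a$ to infinity shows that $\mu\ge0$, so we may
normalize $\mu$ to be a probability distribution. Let $Y$ have law $\mu$. Sending
$a$ to $(2,\dots,2)$ gives $\E g_w(Y)\le2$ for all $w$. For a unit vector
$\theta$ and $t\ge0$, Markov's inequality with $w=t\theta$ yields
\[
\Pr[|\pr{\theta}{Y}|\ge t]\le\frac{2e^{t^2/2}}{\cosh(t^2)}\le4e^{-t^2/2}.
\]
A probability is at most its square root, so the left side is at most
$2e^{-t^2/4}$, as required.
\end{proof}

\section{The Self-Bounding Inequality}\label{sec:self}

Fix a convex body $K$ with $\gamma_n(K)\ge p>0$ and $\E Z=0$. For a nonempty
finite set $P\subseteq\R^n$, define the \emph{penalized width} $\omega(P)$ and
the function $H_P$ by
\[
\omega(P)=\E\max_{v\in P}\big\{\pr{v}{Z}-\tfrac14|v|^2\big\},
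\qquad
H_P(y)=\max_{x\in P}\big\{\pr{x}{y}-|x|^2-10\,\omega(P-x)\big\}.
\]
For every $x\in P$ we have
\begin{equation}\label{eq:range}
0\le\omega(P-x)\le\E\max_{v\in P}\pr{v}{Z}.
\end{equation}
The first inequality holds because $0\in P-x$, and the second because
$\E\pr{x}{Z}=0$.

\begin{lemma}\label{lem:self}
Suppose that $\E e^{\pr{\theta}{Y}}\le\beta e^{|\theta|^2/8}$ for all
$\theta\in\R^n$. Then $\E e^{H_P(Y)}\le\beta/p^2$ for every nonempty finite set
$P\subseteq\R^n$.
\end{lemma}

\begin{proof}
Let $A$ be the supremum of $\E e^{H_P(Y)}$ over all such sets $P$.
By~\eqref{eq:range}, $H_P(y)\le|y|^2/4$, so
\[
A\le\E e^{|Y|^2/4}=\E e^{\pr{X}{Y}/\sqrt2}\le\beta\,\E e^{|X|^2/16}<\infty.
\]
It therefore suffices to prove that $A\le\sqrt{\beta A}/p$.

Fix $P$. Let $r(z)$ be the point of $P$ nearest to $z$, with ties broken by a
fixed ordering of $P$. For $u\in P$ and $y\in\R^n$ put
\[
F(u,y)=\pr{u}{y}-\tfrac14|u|^2+\tfrac12H_{2(P-u)}(y).
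\]
By Cauchy--Schwarz, every $u\in P$ satisfies
\begin{equation}\label{eq:cs}
\E e^{F(u,Y)}
\le\Big(\E e^{\pr{2u}{Y}-|u|^2/2}\Big)^{1/2}
   \Big(\E e^{H_{2(P-u)}(Y)}\Big)^{1/2}
\le\sqrt{\beta A}.
\end{equation}
We now compare $H_P$ with $F$. Fix $y\in\R^n$, let $x\in P$ attain the maximum
in $H_P(y)$, and set $U=r(x+Z)$.

\paragraph*{Step 1: The width pays for the rounding error.}
Being nearest to $x+Z$, the point $U$ maximizes
$\pr{v-x}{Z}-\frac12|v-x|^2$ over $v\in P$. Using $v=U$ as a candidate in
$\omega(P-x)$, we get
\begin{equation}\label{eq:drop}
\tfrac12\,\omega\big(2(P-x)\big)
=\E\big[\pr{U-x}{Z}-\tfrac12|U-x|^2\big]
\le\omega(P-x)-\tfrac14\,\E|U-x|^2.
\end{equation}

\paragraph*{Step 2: Bounding $F$ from below.}
Use the point $2(x-U)$ as a candidate in $H_{2(P-U)}(y)$. Since
$2(P-U)-2(x-U)=2(P-x)$, this gives
\[
\tfrac12H_{2(P-U)}(y)\ge\pr{x-U}{y}-2|U-x|^2-5\,\omega\big(2(P-x)\big).
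\]
Together with $\frac14|U|^2\le\frac12|x|^2+\frac12|U-x|^2$, and
then~\eqref{eq:drop}, we obtain
\begin{align*}
\E F(U,y)
&\ge\pr{x}{y}-\tfrac12|x|^2-\tfrac52\,\E|U-x|^2-5\,\omega\big(2(P-x)\big)\\
&\ge\pr{x}{y}-\tfrac12|x|^2-10\,\omega(P-x)
\ =\ H_P(y)+\tfrac12|x|^2.
\end{align*}

\paragraph*{Step 3: Removing the dependence on $x$.}
Lemma~\ref{lem:shift}, applied to $f(z)=F(r(z),y)$, now gives
\[
p\,e^{H_P(y)}\le\E e^{F(r(X),\,y)}.
\]
This holds for every $y$, and the point $r(X)$ does not depend on $y$. Put $y=Y$,
take expectations, and apply~\eqref{eq:cs} conditionally on $X$. The result is
$p\,\E e^{H_P(Y)}\le\sqrt{\beta A}$. Taking the supremum over $P$ completes the
proof.
\end{proof}

\subsection{From Finite Sets to Convex Bodies}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By scaling $Y$ we may assume $s=1/3$. By Lemma~\ref{lem:laplace}, we can apply
Lemma~\ref{lem:self} with $\beta=3$ and $p=1/2$. Let $P\subseteq K^\circ$ be
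finite and nonempty, and let $x\in P$. Since $Z\in K$, \eqref{eq:range} gives
$\omega(P-x)\le1$, while Lemma~\ref{lem:polar} gives $|x|^2<3$. Hence
$\max_{x\in P}\pr{x}{y}\le H_P(y)+13$, and
\[
\E\exp\Big(\max_{x\in P}\pr{x}{Y}\Big)\le12e^{13}<e^{16}.
\]
Let $P$ increase to a countable dense subset of $K^\circ$. By~\eqref{eq:gauge}
and monotone convergence, $\E e^{\|Y\|_K}\le e^{16}$.

Jensen's inequality now gives $\E\|Y\|_K\le16=48s$, and Markov's inequality gives
$\Pr[\|Y\|_K>18]\le e^{-2}$. The same bound holds for $-Y$. So $Y$ lies in
$18(K\cap-K)=54s\,(K\cap-K)$ with probability at least $1-2e^{-2}>1/2$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:equiv}. We close by noting that
Lemma~\ref{lem:self} also yields Talagrand's comparison theorem itself.

\begin{corollary}\label{cor:tal}
If $\E e^{\pr{\theta}{Y}}\le e^{|\theta|^2/2}$ for all $\theta\in\R^n$, then
every nonempty finite set $P\subseteq\R^n$ satisfies
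\[
\E\max_{x\in P}\pr{x}{Y}\le20\,\E\max_{x\in P}\pr{x}{X}.
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:self} to $Y/2$ and $\eps P$, with $K=\R^n$ and $\beta=p=1$.
Jensen's inequality gives $\E H_{\eps P}(Y/2)\le0$, so by~\eqref{eq:range},
\[
\frac\eps2\,\E\max_{x\in P}\pr{x}{Y}
\le\eps^2\max_{x\in P}|x|^2+10\eps\,\E\max_{x\in P}\pr{x}{X}.
\]
Divide by $\eps$ and let $\eps\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bana98}
W.~Banaszczyk.
Balancing vectors and Gaussian measures of $n$-dimensional convex bodies.
\emph{Random Structures \& Algorithms}, 12(4):351--360, 1998.

\bibitem{BDGL}
N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett.
The Gram--Schmidt walk: a cure for the Banaszczyk blues.
In \emph{STOC}, 2018.

\bibitem{BN26}
N.~Bansal and A.~Nikolov.
Discrepancy theory: an algorithmic and geometric perspective.
arXiv:2608.00140, 2026.

\bibitem{DGLN}
D.~Dadush, S.~Garg, S.~Lovett, and A.~Nikolov.
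Towards a constructive version of Banaszczyk's vector balancing theorem.
arXiv:1612.04304, 2016.

\bibitem{LO99}
R.~Lata{\l}a and K.~Oleszkiewicz.
Gaussian measures of dilatations of convex symmetric sets.
\emph{Annals of Probability}, 27(4):1922--1938, 1999.

\bibitem{LT91}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Liu25}
J.~Liu.
Simple and sharp generalization bounds via lifting.
arXiv:2508.18682, 2025.

\bibitem{PZ26a}
R.~Pathak and N.~Zhivotovskiy.
Gaussian width of convex sets via integral decompositions, projections, and the
distribution of intrinsic volumes.
arXiv:2603.02714, 2026.

\bibitem{PZ26b}
R.~Pathak and N.~Zhivotovskiy.
A remark on the majorizing measures theorem for general processes.
arXiv:2606.03973, 2026.

\bibitem{ST26}
A.~Song and M.~Talagrand.
A very short proof of the subgaussian convex-order comparison theorem.
arXiv:2610.07876, 2026.

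\bibitem{Tal87}
M.~Talagrand.
Regularity of Gaussian processes.
\emph{Acta Mathematica}, 159:99--149, 1987.

\bibitem{vH18}
R.~van Handel.
Chaining, interpolation and convexity II: the contraction principle.
\emph{Annals of Probability}, 46(3):1764--1805, 2018.

\bibitem{vH25}
R.~van Handel.
On the subgaussian comparison theorem.
arXiv:2512.18588, 2025.

\bibitem{Vit96}
R.~A. Vitale.
The Wills functional and Gaussian processes.
\emph{Annals of Probability}, 24(4):2172--2178, 1996.

\bibitem{Zad26}
I.~Zadik.
A Bayesian proof and interpretation of Talagrand's majorizing measure theorem.
arXiv:2605.30321, 2026.

\end{thebibliography}

\end{document}
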